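\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.2cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{assumption}{Assumption}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}

\title{Worst-case delay and throughput in fork-join networks\\ with dependent, heavy-tailed service}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper, we determine the end-to-end guarantee of a network of $N$ nodes that are only known to offer statistical service curves: at any given time, node $v$ lags more than $x$ time units behind a constant-rate server with probability at most $\eps_v(x)$. No independence is assumed, either between nodes or over time. For every acyclic fork-join network with equal rates, convex $\eps_v$, and a constant-rate source of load $\rho$, we find the largest possible long-run probability that the delay exceeds $w$. It equals the infimum of $\eps_o(x_o)+(1-\rho)^{-1}\sum_{v\neq o}\eps_v(x_v)$, capped at one, where $o$ is the last node and the $x_v$ add up to at most $w$ along every path. This gives an optimal concatenation theorem, which needs no integrability of $\eps_v$. We then show that identical nodes in series have a guarantee at every fixed time if and only if $\int_1^\infty \eps(x)\,dx/x<\infty$. For heavy-tailed self-similar traffic with tail index $\alpha$ and Hurst parameter $1/\alpha$, we prove that worst-case delay quantiles are of order $N^{\alpha/(\alpha-1)}$, which closes a polynomial gap left by Liebeherr, Burchard, and Ciucu. Finally, we compute the exact worst-case throughput of networks with feedback.
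\end{abstract}

\section{Introduction}

The stochastic network calculus is a method to derive delay guarantees for a network from guarantees for its nodes. Its central step is concatenation, in which the service curves of the nodes are combined into one service curve for the network. For deterministic guarantees this step is lossless, cf.\ \cite{Chang,LBT}. For guarantees that may fail with a small probability it is not, and the question is how much has to be lost. In this paper, we answer this question for nodes that may depend on each other in an arbitrary way. This covers the situation in which one large job is large at every node that it visits.

We obtain an exact formula for the worst-case long-run violation probability of an acyclic fork-join network. The formula is a weighted union bound with one term for each node, and it holds for every network size and every delay level. For guarantees at a fixed time, we give a bound that is sharp up to constants for identical nodes in series. From this bound we derive the exact order of the worst-case delay under heavy-tailed self-similar traffic, jointly in the number of nodes and in the delay level. The same method gives the exact worst-case throughput of networks with any number of feedback loops.

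Such guarantees are used in communication networks and in distributed computing. There, it is often possible to measure or specify each node separately, whereas little is known about the joint behavior of the nodes. Packets keep their lengths, cross traffic passes several links, and the subtasks of a job have related sizes. Moreover, these sizes are often heavy tailed, so that moment generating functions do not exist.

The concatenation problem has a long history. The first solutions need an a priori bound on the relevant time scale \cite{BLP}, or a guarantee that holds uniformly over the entire past \cite{Jiang}; see \cite{CS} for the limitations of descriptions of the second kind. Ciucu, Burchard, and Liebeherr \cite{CBL} avoid both requirements. They give up a little rate at each node, and replace the bounding functions by multiples of their integrated tails. For exponential bounding functions this gives delays of order $N\log N$, and this order is attained \cite{BLC}. The method is extended in \cite{GLB} and applied to fractional Brownian traffic in \cite{RF}, but it requires integrable bounding functions. Better bounds are available for independent light-tailed nodes, cf.\ \cite{CM,Fidler}.

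The work closest to ours is that of Liebeherr, Burchard, and Ciucu \cite{LBC}, who treat power-law bounding functions. For Pareto traffic with tail index $1<\alpha<2$, they bound the delay quantiles of $N$ nodes in series from above and below by
\begin{align}\label{eq:gap}
O\left(N^{\frac{\alpha+1}{\alpha-1}}(\log N)^{\frac{1}{\alpha-1}}\right)\quad\text{and}\quad\Omega\left(N^{\frac{\alpha}{\alpha-1}}\right).
\end{align}
Their bounds on the tail of the delay also differ by a logarithm of the delay level. To our knowledge, these are the best bounds available under arbitrary dependence. We close both gaps.

Our results are also related to the analysis of feedback, which has been a long-standing obstacle in the stochastic network calculus; see the discussion in \cite{SLB}. Bounds for window flow control with a single loop are derived in \cite{BS,SLB}. Lastly, our formulas are dynamic counterparts of the bounds of Meilijson and N\'adas \cite{MN} and Weiss \cite{Weiss} for the longest path in a project network with given marginals. We take from that work the idea of reading an optimal dual flow as a random choice of a critical path. A project network carries a single job, so that queueing plays no role there.

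In Section \ref{sec:model}, we describe the model, state Theorems \ref{thm:longrun}--\ref{thm:feedback}, and explain the ideas behind them. Section \ref{sec:prelim} collects the lemmas that we need. The four theorems are proven in Sections \ref{sec:longrun}--\ref{sec:feedback}.

\section{Model and main results}\label{sec:model}

Let $\mathcal F$ be the set of non-decreasing functions $f:\mathbb R\to[0,\infty)$ with $f(t)=0$ for $t\le0$. For $f,g\in\mathcal F$, we write
\[
(f*g)(t)=\inf_{s\in\mathbb R}\{f(s)+g(t-s)\}.
\]
For $t\ge0$, the infimum may be restricted to $s\in[0,t]$. This operation is associative, commutative, and monotone, and it distributes over minima. If $g$ is continuous, then so is $f*g$. The \emph{rate-latency curve} with rate $R$ and latency $x$ is $S_{R,x}(t)=R(t-x)^+$. Thus, $(f*S_{R,x})(t)=(f*S_{R,0})(t-x)$ is the output of a fluid queue with input $f$ and rate $R$, delayed by $x$. We write $|E|$ for the Lebesgue measure of a set $E$.

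A network has a set $V$ of $N$ nodes. Node $v$ has cumulative arrivals $A_v$ and cumulative departures $D_v\le A_v$. These are jointly measurable processes with paths in $\mathcal F$. For $x\in\mathbb R^V$ and a path or cycle $\pi$, we write $x(\pi)=\sum_{v\in\pi}x_v$.

\begin{assumption}[Service guarantees]\label{ass:service}
Each node $v$ has a rate $R_v\in(0,\infty)$ and a non-increasing bounding function $\eps_v:(0,\infty)\to[0,\infty)$ that tends to $0$ at infinity, such that
\[
\PP\big(D_v(t)<(A_v*S_{R_v,x})(t)\big)\le\eps_v(x)
\]
for all $t\ge0$ and $x>0$. We write $R=\min_vR_v$.
\end{assumption}

This is the statistical service curve of \cite{CBL,LBC}, with the deficit measured in units of time. Exponential, Pareto, and heavy-tailed Weibull bounding functions are all convex.

\begin{assumption}[Acyclic network]\label{ass:acyclic}
The nodes form a directed acyclic graph with exactly one node $o$ that has no successor. There is an input process $A$ with paths in $\mathcal F$. If $v$ has no predecessor, then $A_v=A$. Otherwise, $A_v=\min_{u\to v}D_u$.
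\end{assumption}

In other words, a node copies its output to all its successors, and it can only work on data that all its predecessors have finished; cf.\ \cite{BMT}. A \emph{tandem} is a network that consists of a single path $1\to\cdots\to N$. Let $\Pi$ be the set of paths from a node without predecessors to $o$.

We fix a rate $c\in(0,R)$ and put $\delta=1-c/R$. We are interested in the probability that the network as a whole violates the curve $S_{c,w}$, and in its long-run average:
\[
p(t,w)=\PP\big(D_o(t)<(A*S_{c,w})(t)\big),\qquad \bar p(w)=\limsup_{T\to\infty}\frac1T\int_0^Tp(t,w)\,dt .
\]
If $p(t,w)$ has a steady-state limit, then this limit is $\bar p(w)$.

The end-to-end delay is $W(t)=\inf\{d\ge0:A(t-d)\le D_o(t)\}$. For the constant-rate input $A(t)=ct^+$, we have that $p(t,w)=\PP(W(t)>w)$, and $1-\delta$ is the load. For a general input, let $Q=A-A*S_{c,0}$ be its backlog in a single queue of rate $c$. If $Q(s)\le cy$, then $(A*S_{c,0})(s+y)\ge A(s)$. Hence,
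\begin{align}\label{eq:delay}
\PP(W(t)>w+y)\le p(t,w)+\PP\big(Q(t-w-y)>cy\big).
\end{align}

Our main result is expressed in terms of the function
\begin{align}\label{eq:Psi}
\Psi(w)=\inf\left\{\eps_o(x_o)+\frac1\delta\sum_{v\ne o}\eps_v(x_v)\ :\ x\in(0,\infty)^V,\ x(\pi)\le w\text{ for all }\pi\in\Pi\right\}.
\end{align}
A supremum or infimum \emph{over all networks} ranges over all processes that satisfy the stated assumptions, for a given graph, given rates, and given bounding functions.

\begin{theorem}\label{thm:longrun}
Under Assumptions \ref{ass:service} and \ref{ass:acyclic}, for all $w,T>0$,
\begin{align}\label{eq:average}
\frac1T\int_0^Tp(t,w)\,dt\le\Psi(w).
\end{align}
If, in addition, the functions $\eps_v$ are convex and $R_o=R$, then the supremum over all networks satisfies
\begin{align}\label{eq:exact}
\sup\bar p(w)=\min\{1,\Psi(w)\}.
\end{align}
The supremum does not change if we require that $A(t)=ct^+$.
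\end{theorem}

The condition $R_o=R$ holds in particular when all rates are equal. For tandems, we can evaluate $\Psi$ in closed form.

\begin{proposition}\label{prop:explicit}
Consider a tandem with $\eps_v=\eps$ for all $v$. If $\eps(x)=Lx^{-\beta}$ with $\beta>0$, then
\[
\Psi(w)=L\left(1+(N-1)\delta^{-1/(1+\beta)}\right)^{1+\beta}w^{-\beta}.
\]
If $\eps(x)=Le^{-\mu x}$ and $\mu w>(N-1)\log(1/\delta)$, then $\Psi(w)=NL\delta^{-(N-1)/N}e^{-\mu w/N}$.
\end{proposition}

Assumption \ref{ass:service} does not include stationarity. The nodes may therefore concentrate their effect on one time $t$, and the next theorem shows what this costs. We write $J_v(x)=\int_x^\infty\eps_v(y)\,dy/y$.

\begin{theorem}\label{thm:fixed}
Under Assumptions \ref{ass:service} and \ref{ass:acyclic}, for all $t\ge0$ and $w>0$,
\begin{align}\label{eq:fixedupper}
p(t,w)\le\frac3\delta\inf\left\{\sum_vJ_v(x_v)\ :\ x\in(0,\infty)^V,\ x(\pi)\le\frac w4\text{ for all }\pi\in\Pi\right\}.
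\end{align}
For a tandem of $N\ge2$ nodes with $R_v=R$ and $\eps_v=\eps$, write $J=J_v$, and let $p^*(w)$ be the supremum of $p(t,w)$ over all $t$ and all networks. Then
\begin{align}\label{eq:fixedtwo}
\min\left\{1,\frac{(1-\delta)(N-1)}{\delta}J\left(\frac{w}{N-1}\right)\right\}\le p^*(w)\le\frac{3N}{\delta}J\left(\frac{w}{4N}\right).
\end{align}
In particular, $p^*(w)\to0$ as $w\to\infty$ if $J(1)<\infty$, and $p^*(w)=1$ for all $w$ otherwise.
\end{theorem}

Now, suppose that $\eps_v(x)=Lx^{-\beta}$ and that $\PP(Q(s)>\sigma)\le K_0\sigma^{-\beta}$ for all $s$ and $\sigma>0$. We apply \eqref{eq:delay} with both levels equal to $w/2$, and \eqref{eq:fixedupper} with $x_v=w/(8N)$. This gives
\begin{align}\label{eq:power}
\PP(W(t)>w)\le\left(\frac{3\cdot8^\beta L}{\delta\beta}N^{1+\beta}+K_0\left(\frac2c\right)^\beta\right)w^{-\beta}.
\end{align}
The upper bound in \eqref{eq:gap} is derived in \cite{LBC} from guarantees of this form with $\beta=\alpha-1$. From the same guarantees, \eqref{eq:power} yields quantiles of order at most $N^{\alpha/(\alpha-1)}$, which matches the lower bound in \eqref{eq:gap}. We show that \eqref{eq:power} is also sharp in the cross-traffic model of \cite{LBC}, for every Hurst parameter.

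\begin{assumption}[Heavy-tailed self-similar traffic]\label{ass:htss}
A flow $A$ crosses $N$ work-conserving fluid links of capacity $C$ in series. Link $i$ also serves cross traffic $Y_i$, under an arbitrary scheduling policy. Each $Y\in\{A,Y_1,\dots,Y_N\}$ has left-continuous paths in $\mathcal F$ and satisfies
\begin{align}\label{eq:htss}
\PP\big(Y(t)-Y(s)>r(t-s)+\sigma(t-s)^H\big)\le K\sigma^{-\alpha}
\end{align}
for all $0\le s<t$ and $\sigma>0$. Here, $K>0$, $1<\alpha<2$, and $0<H<1$. Furthermore, $r=r_0>0$ for $A$, $r=r_1>0$ for each $Y_i$, and $r_0+r_1<C$.
\end{assumption}

\begin{theorem}\label{thm:htss}
Let $\beta=\alpha(1-H)$. There are constants $k_1,k_2>0$, which depend only on $(C,r_0,r_1,K,\alpha,H)$, such that for all $N\ge1$, $w>0$, and $t\ge2w$, the supremum over all networks that satisfy Assumption \ref{ass:htss} obeys
\[
k_1\min\{1,N^{1+\beta}w^{-\beta}\}\le\sup\PP(W(t)>w)\le k_2\min\{1,N^{1+\beta}w^{-\beta}\}.
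\]
The upper bound holds for all $t\ge0$.
\end{theorem}

Our last result concerns feedback. Finite buffers and flow-control windows are modeled by arcs that carry an initial amount of credit; cf.\ \cite{BCOQ}.

\begin{assumption}[Closed network]\label{ass:closed}
The nodes form a strongly connected directed graph with at least one arc. Each arc $u\to v$ has a credit $m_{uv}\ge0$, and the total credit $m(\gamma)$ of every simple directed cycle $\gamma$ is positive. For $t>0$, we have that $A_v(t)=\min_{u\to v}(D_u(t)+m_{uv})$.
\end{assumption}

Since $D_v\le A_v$, any two departure processes differ by at most $M=\sum_{u\to v}m_{uv}$. Thus, the throughput $\Gamma=\liminf_{t\to\infty}\EE[D_v(t)]/t$ does not depend on $v$.

\begin{theorem}\label{thm:feedback}
Under Assumptions \ref{ass:service} and \ref{ass:closed},
\begin{align}\label{eq:throughput}
\Gamma\ge\Gamma^*:=\sup_{x\in(0,\infty)^V}\left(1-\sum_v\eps_v(x_v)\right)\min\left\{R,\ \min_\gamma\frac{m(\gamma)}{x(\gamma)}\right\}.
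\end{align}
If the functions $\eps_v$ are convex, then the infimum of $\Gamma$ over all networks equals $\Gamma^*$.
\end{theorem}

For example, take a window of size $m$ around $N$ nodes with $\eps_v(x)=Lx^{-\beta}$. By convexity, we may take all $x_v$ equal, and we find that the worst-case throughput is of order $\min\{R,mN^{-1-1/\beta}\}$.

\subsection{Main ideas for the proofs}

The guarantee of a node at time $t$ refers to its input at an earlier, random time, at which the guarantee of its predecessor may fail. The usual remedy is a union bound that makes the guarantee of the predecessor hold at all earlier times. This is the source of the loss in \eqref{eq:gap}.

Instead, we allow the guarantees to fail, and we stop the clock while they do. Departures are non-decreasing, so at a bad time a node has delivered at least as much as at the last good time. Hence, on a clock that runs only when no node is in violation, every node satisfies a deterministic guarantee, and these guarantees concatenate without loss. The network then performs at least as well as a single server that is interrupted at the bad times. At load $1-\delta$, such a server is behind for $1/\delta$ time units per unit of interruption. This explains the weight in \eqref{eq:Psi}.

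For the lower bounds, we imitate a single large packet that is stored and forwarded by each node in turn, as in \cite{BLC}. Suppose that the nodes on a path stop successively, and that node $v$ stops for a time $\ell_v$. The data at the head of this disturbance is delayed by $\sum_v\ell_v$. The delay of later data decreases at rate $\delta$, so it exceeds $w$ for a time $(\sum_v\ell_v-w)/\delta$. If such disturbances occur at rate $\nu$, then node $v$ has the bounding function $x\mapsto\nu(\ell_v-x)^+$. We choose these linear functions to be supporting lines of the convex functions $\eps_v$, and duality shows that nothing is lost. The last node has no server after it, and needs a slightly different construction.

\subsection{Other choices for the service curves and bounding functions}

The upper bound \eqref{eq:average} is a special case of a sample-path inequality that holds for all continuous service curves.

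\begin{proposition}\label{prop:pathwise}
Let Assumption \ref{ass:acyclic} hold, let $S_v\in\mathcal F$ be continuous, and let $x\in[0,\infty)^V$ satisfy $x(\pi)\le w$ for all $\pi\in\Pi$. Let $S$ be the minimum, over $\pi\in\Pi$, of the convolution of the curves $S_v$ with $v\in\pi$. For $\delta\in(0,1)$, put $\tilde S(t)=S((1-\delta)t)$ and
\[
B_v=\{t:D_v(t)<(A_v*S_v)(t-x_v)\},\qquad B=\{t:D_o(t)<(A*\tilde S)(t-w)\}.
\]
Then, on every sample path and for every $T>0$,
\[
|B\cap[0,T]|\le|B_o\cap[0,T]|+\frac1\delta\sum_{v\ne o}|B_v\cap[0,T]|.
\]
\end{proposition}

Convexity is only needed to get the exact constant. For any bounding function $\eps$, the function $\check\eps(y)=\sup_{x>0}\eps(x)(1-y/x)^+$ is convex and non-increasing, and $\eps(2y)/2\le\check\eps(y)\le\eps(y)$. We can thus apply \eqref{eq:exact} to the functions $\check\eps_v$. For $R_o=R$ and arbitrary bounding functions, this gives
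\[
\min\{1,\Psi(2w)/2\}\le\sup\bar p(w)\le\min\{1,\Psi(w)\}.
\]
When $R_o>R$, the bound \eqref{eq:average} remains valid, but we do not claim that it is attained. We also do not determine the delay distribution of networks with feedback.

\section{Preliminary results}\label{sec:prelim}

The upper bounds rest on two lemmas. The first is the rising sun lemma, for which we recall the proof.

\begin{lemma}[Riesz \cite{Riesz}]\label{lem:sun}
Let $E\subseteq[0,\infty)$ be measurable and $\delta>0$. Let $G$ be the set of $t\in[0,T]$ for which $|E\cap[z,t]|>\delta(t-z)$ for some $z\in[0,t]$. Then $|G|\le|E\cap[0,T]|/\delta$.
\end{lemma}
\begin{proof}
Put $\phi(t)=|E\cap[0,t]|-\delta t$. Then $G=\{t:\phi(t)>\min_{[0,t]}\phi\}$, which is relatively open. On a component of $G$ with endpoints $a<b$, the running minimum is constant and equal to $\phi(a)$. Thus, $\phi(b)\ge\phi(a)$, which means that $\delta(b-a)\le|E\cap[a,b]|$. We sum over the components.
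\end{proof}

For a measurable set $E\subseteq[0,\infty)$, we call $\tau(t)=|[0,t]\setminus E|$ the \emph{clock stopped on $E$}. It satisfies $0\le\tau(t)-\tau(s)\le t-s$ for $0\le s\le t$.

\begin{lemma}[Stopped clock]\label{lem:clock}
Let $D$ be non-negative and non-decreasing on $[0,t]$, and let $F$ be continuous on $[0,\infty)$ with $F(0)=0$. If $D(s)\ge F(\tau(s))$ for all $s\in[0,t]\setminus E$, then $D(t)\ge F(\tau(t))$.
\end{lemma}
\begin{proof}
This is trivial if $\tau(t)=0$. Otherwise, let $s_n\in[0,t]\setminus E$ converge to the supremum of this set. Then $\tau(s_n)\to\tau(t)$, and $D(t)\ge D(s_n)\ge F(\tau(s_n))$.
\end{proof}

Next, we describe the nodes that we use to show sharpness. A \emph{hold} $(b,\ell,\eta)$, with end time $b$, height $\ell\ge0$, and slope $\eta\in(0,1]$, is the function
\[
t\mapsto(\ell-\eta(b-t))^+\,\mathbf 1(t\le b).
\]
Given a locally finite family of holds at node $v$, let $X_v$ be their pointwise maximum, with $X_v=0$ for the empty family. We define
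\begin{align}\label{eq:holdnode}
D_v(t)=(A_v*S_{R_v,0})(t-X_v(t)).
\end{align}

\begin{lemma}[Nodes with holds]\label{lem:holds}
For $A_v\in\mathcal F$, the function in \eqref{eq:holdnode} belongs to $\mathcal F$, and it has the following properties.
\begin{enumerate}
\item For all $s$ and $t$, we have that $D_v(t)\le A_v(s)+R_v(t-X_v(t)-s)^+$. In particular, $D_v\le A_v$, and $D_v(b)\le A_v(b-\ell)$ for every hold $(b,\ell,\eta)$ at $v$.
\item If $X_v(t)\le x$, then $D_v(t)\ge(A_v*S_{R_v,x})(t)$.
\item If all holds have height $\ell$ and slope $\eta$, and their end times form a stationary point process with intensity $\nu$, then $\PP(X_v(t)>x)\le\nu(\ell-x)^+/\eta$ for $x>0$.
\end{enumerate}
\end{lemma}
\begin{proof}
A hold increases with slope at most one and jumps only downward. Thus, $t-X_v(t)$ is non-decreasing and at most $t$, so that $D_v\in\mathcal F$. The first property follows from the definition of the convolution, and the second from the monotonicity of $A_v*S_{R_v,0}$. Finally, $X_v(t)>x$ requires an end time in $[t,t+(\ell-x)^+/\eta)$, and the expected number of such end times is $\nu(\ell-x)^+/\eta$.
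\end{proof}

We select the heights and the intensities of the holds by Lagrangian duality.

\begin{lemma}[{\cite[Thm.\ 28.2]{Rock}}]\label{lem:dual}
Let $\phi$ be a finite convex function on an open convex set $O\subseteq\mathbb R^n$, and let $g_1,\dots,g_k$ be affine functions that are simultaneously negative at some point of $O$. If $\phi^*=\inf\{\phi(x):x\in O,\ g_j(x)\le0\text{ for all }j\}$ is finite, then there are $\lambda_1,\dots,\lambda_k\ge0$ such that $\phi^*=\inf_{x\in O}\{\phi(x)+\sum_j\lambda_jg_j(x)\}$.
\end{lemma}

Finally, we need the single-node backlog bound for traffic that satisfies \eqref{eq:htss}.

\begin{lemma}[{\cite[Sec.\ IV-A]{LBC}}]\label{lem:backlog}
Let $Y$ have paths in $\mathcal F$ and satisfy \eqref{eq:htss}, and let $r'>r$. There is a constant $K'$, which depends only on $(r,r',K,\alpha,H)$, such that for all $t\ge0$ and $\sigma>0$,
\[
\PP\left(\sup_{0\le s\le t}\{Y(t)-Y(s)-r'(t-s)\}>\sigma\right)\le K'\sigma^{-\alpha(1-H)}.
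\]
\end{lemma}

\section{The long-run violation probability}\label{sec:longrun}

In this section, we prove Theorem \ref{thm:longrun}. We start with the sample-path inequality. To obtain the exact constant, we shift the time axis of each node by the accumulated latency before we stop the clock.

\begin{proof}[Proof of Proposition \ref{prop:pathwise}]
Consider the paths from a node without predecessors to $v$. Let $q_v$ be the largest value of $x(\pi)$ among these paths, and let $S^v$ be the minimum of the convolutions of the curves along them. Then
\[
x_v\le q_v\le w,\qquad q_v\ge q_u+x_v\ \text{ for }u\to v.
\]
The curve $S^v$ is continuous, $S^v\le S_v$, and $S^o=S$. If $v$ has predecessors, then $S^v=\min_{u\to v}S^u*S_v$. Increasing $x_o$ only shrinks $B_o$, so we may assume that $q_o=w$.

Let $E_v=\{t\ge0:t+q_v\in B_v\}$, and let $\tau$ be the clock stopped on $E=\bigcup_{v\ne o}E_v$. For $\theta\ge0$, we define
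\[
F_v(\theta)=\inf_{z\ge0}\{A(z)+S^v(\theta-\tau(z))\}.
\]
The choice $z=0$ shows that $F_v\le S^v$, so $F_v(0)=0$. Moreover, $F_v$ is continuous, because $S^v$ is uniformly continuous on every half-line $(-\infty,\theta_0]$. We claim that
\begin{align}\label{eq:claim}
D_v(t+q_v)\ge F_v(\tau(t))
\end{align}
for all $v$ and all $t\in[0,\infty)\setminus E_v$. For $v\ne o$, Lemma \ref{lem:clock} then extends \eqref{eq:claim} to all $t\ge0$.

We prove the claim by induction along the graph. Since $o$ is not a predecessor of any node, we may use \eqref{eq:claim} at all times for the predecessors of $v$. For $t\in[0,\infty)\setminus E_v$, we have that
\[
D_v(t+q_v)\ge\inf_{s\in\mathbb R}\{A_v(s+q_v-x_v)+S_v(t-s)\}.
\]
A term with $s<0$ is at least $S_v(t)\ge F_v(\tau(t))$. A term with $s>t$ is at least the term with $s=t$. Thus, let $s\in[0,t]$. If $v$ has no predecessor, then the term is at least $A(s)+S_v(\tau(t)-\tau(s))\ge F_v(\tau(t))$. Otherwise, it is at least
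\begin{align*}
\min_{u\to v}D_u(s+q_u)+S_v(t-s)&\ge\min_{u\to v}F_u(\tau(s))+S_v(\tau(t)-\tau(s))\\
&\ge\min_{u\to v}\inf_{z\ge0}\{A(z)+(S^u*S_v)(\tau(t)-\tau(z))\}=F_v(\tau(t)).
\end{align*}
This proves the claim.

The set $B$ does not meet $[0,w]$, so we may assume that $T>w$. Let $G$ be the set of Lemma \ref{lem:sun} for the interval $[0,T-w]$. If $t\in[0,T-w]\setminus(G\cup E_o)$, then $\tau(t)-\tau(z)\ge(1-\delta)(t-z)$ for all $z\in[0,t]$. Therefore, \eqref{eq:claim} gives $D_o(t+w)\ge(A*\tilde S)(t)$, which means that $t+w\notin B$. We conclude that
\[
|B\cap[0,T]|\le|E_o\cap[0,T-w]|+\frac1\delta\sum_{v\ne o}|E_v\cap[0,T-w]|.
\]
Since $0\le q_v\le w$, we have that $|E_v\cap[0,T-w]|\le|B_v\cap[0,T]|$, and the result follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:longrun}]
We apply Proposition \ref{prop:pathwise} with $S_v=S_{R_v,0}$. Every node lies on a path in $\Pi$, so $S=S_{R,0}$ and $\tilde S=S_{c,0}$. By Fubini's theorem, $\EE|B_v\cap[0,T]|\le T\eps_v(x_v)$. Taking expectations and optimizing over $x$ gives \eqref{eq:average}.

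Now, let the functions $\eps_v$ be convex and let $R_o=R$. The function $\Psi$ is then convex and finite on $(0,\infty)$, and hence continuous. Thus, it suffices to construct, for each $w'>w$ with $\Psi(w')>0$, a network with $A(t)=ct^+$ and $\bar p(w)\ge\min\{1,\Psi(w')\}$.

First, we choose the heights of the holds. Put $\eta_o=\delta$ and $\eta_v=1$ for $v\ne o$, so that the objective in \eqref{eq:Psi} equals $\sum_v\eta_v\eps_v(x_v)/\delta$. Lemma \ref{lem:dual} gives multipliers $\lambda_\pi\ge0$ such that, with $f_v=\sum_{\pi\ni v}\lambda_\pi$,
\[
\Psi(w')=\sum_v\inf_{y>0}\left\{\frac{\eta_v}{\delta}\eps_v(y)+f_vy\right\}-w'\sum_{\pi\in\Pi}\lambda_\pi .
\]
We write the $v$-th infimum as $f_v\ell_v$ with $\ell_v\ge0$. If $f_v=0$, then this infimum is zero, and we take $\ell_v=0$. It follows that
\begin{align}\label{eq:tangent}
\frac{\delta f_v}{\eta_v}(\ell_v-y)^+\le\eps_v(y)\ \text{ for all }y>0,\qquad\text{and}\qquad\Psi(w')=\sum_{\pi\in\Pi}\lambda_\pi(\ell(\pi)-w').
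\end{align}
Let $\Pi'$ be the set of paths with $\lambda_\pi>0$ and $\ell(\pi)>w'$. We define
\[
\psi=\sum_{\pi\in\Pi'}\lambda_\pi(\ell(\pi)-w')\ge\Psi(w'),\qquad\zeta=\min\{1,\psi\},\qquad d_\pi=\frac{\ell(\pi)-w'}{\delta}.
\]

Second, we place the holds. We divide $\mathbb R$ into consecutive slots with i.i.d.\ types. A slot has type $\pi\in\Pi'$ with probability proportional to $\lambda_\pi$, and its length is then $d_\pi/\zeta$. We take the time-stationary version of this marked renewal process. The starting points of the slots of type $\pi$ have intensity
\[
\frac{\lambda_\pi}{\sum_{\pi'\in\Pi'}\lambda_{\pi'}d_{\pi'}/\zeta}=\frac{\zeta\delta\lambda_\pi}{\psi}\le\delta\lambda_\pi .
\]
Consider a slot of type $\pi=(v_1,\dots,v_k)$, with $v_k=o$, that starts at time $a$. Put $a_0=a$ and $a_j=a_{j-1}+\ell_{v_j}$. We give node $v_j$ the hold $(a_j,\ell_{v_j},1)$ for $j<k$, and we give node $o$ the hold $(a+w'+d_\pi,\ell_o,\delta)$. We do this for every slot, and we define the departures recursively by \eqref{eq:holdnode}.

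The holds at node $v$ have height $\ell_v$ and slope $\eta_v$. Their end times form a stationary point process with intensity at most $\delta f_v$. By Lemma \ref{lem:holds} and \eqref{eq:tangent}, Assumption \ref{ass:service} is satisfied.

Third, we bound the output. Suppose that the slot above starts at $a\ge0$. For $j<k$, Lemma \ref{lem:holds} gives
\[
A_{v_{j+1}}(a_j)\le D_{v_j}(a_j)\le A_{v_j}(a_{j-1}).
\]
Hence, $A_o(a_{k-1})\le A(a)=ca$. Let $t=a+w'+u$ with $0\le u\le d_\pi$. Then
\[
X_o(t)\ge\ell_o-\delta(d_\pi-u)=\ell_o-\ell(\pi)+w'+\delta u .
\]
Since $a_{k-1}=a+\ell(\pi)-\ell_o$, we get that $t-X_o(t)-a_{k-1}\le(1-\delta)u$. We use Lemma \ref{lem:holds} once more, together with $R_o(1-\delta)=c$, and we obtain
\[
D_o(t)\le ca+cu=c(t-w')<c(t-w).
\]
Thus, for $t\ge w'+\max_{\pi\in\Pi'}d_\pi$, the network is in violation whenever $t-w'$ lies in the initial fraction $\zeta$ of its slot. By stationarity, this event has probability $\zeta$. In conclusion, $\bar p(w)\ge\zeta\ge\min\{1,\Psi(w')\}$.
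\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:explicit}]
Put $\kappa_N=1$ and $\kappa_i=1/\delta$ for $i<N$. We minimize $\sum_i\kappa_i\eps(x_i)$ subject to $\sum_ix_i=w$. In the first case, H\"older's inequality gives
\[
\sum_i\kappa_i^{1/(1+\beta)}\le\left(\sum_i\kappa_ix_i^{-\beta}\right)^{1/(1+\beta)}w^{\beta/(1+\beta)},
\]
with equality when $x_i$ is proportional to $\kappa_i^{1/(1+\beta)}$. In the second case, we use the inequality of the arithmetic and geometric means. Equality holds when $x_i=x_N+\log(1/\delta)/\mu$ for $i<N$, and the condition on $w$ ensures that $x_N>0$.
\end{proof}

\section{The violation probability at a fixed time}\label{sec:fixed}

At a fixed time, we cannot average. We therefore allow larger latencies in the more distant past, as is done in \cite{CBL,LBC}. In contrast to these papers, we only bound a weighted measure of the bad times, and we do not require that there are none.

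\begin{proof}[Proof of Theorem \ref{thm:fixed}]
Fix $t$, and let $x\in(0,\infty)^V$ satisfy $x(\pi)\le w/4$ for all $\pi\in\Pi$. For $u\ge0$ and $s\in[0,t]$, we put
\[
h(u)=w+\delta(u-w)^+,\qquad x_v(s)=\frac{2x_v}{w}h(t-s).
\]
Let $E$ be the set of $s\in[0,t]$ for which $D_v(s)<(A_v*S_{R,x_v(s)})(s)$ for some $v$, and let $\tau$ be the clock stopped on $E$. Because $R\le R_v$, we have that $\PP(s\in E)\le\sum_v\eps_v(x_v(s))$.

Let $\xi_v\le1/2$ be the largest value of $2x(\pi)/w$ among the paths $\pi$ that end in $v$. We define
\[
F_v(\theta)=\inf_{0\le z\le t}\left\{A(z)+R\big(\theta-\tau(z)-\xi_vh(t-z)\big)^+\right\}.
\]
This function is Lipschitz, and $F_v(0)=0$. For $y\in[0,t]$, the infimum in $F_v(\tau(y))$ may be restricted to $z\le y$, because $z=y$ gives the value $A(y)$.

We show by induction along the graph that $D_v(s)\ge F_v(\tau(s))$ for all $s\in[0,t]$. By Lemma \ref{lem:clock}, it suffices to consider $s\notin E$. For such $s$,
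\[
D_v(s)\ge\inf_{0\le y\le s}\left\{A_v(y)+R\big(\tau(s)-\tau(y)-x_v(s)\big)^+\right\}.
\]
Observe that $x_v(s)\le(2x_v/w)h(t-z)$ for all $z\le s$. If $v$ has no predecessor, then the claim follows by taking $z=y$. Otherwise, $A_v(y)\ge\min_{u\to v}F_u(\tau(y))$. For $u\to v$, we have that $\xi_u+2x_v/w\le\xi_v$. Hence, for $z\le y\le s$,
\[
\big(\tau(y)-\tau(z)-\xi_uh(t-z)\big)^++\big(\tau(s)-\tau(y)-x_v(s)\big)^+\ge\big(\tau(s)-\tau(z)-\xi_vh(t-z)\big)^+ ,
\]
which completes the induction.

Now, let $Z=\int_Eds/h(t-s)$, and suppose that $Z\le1/2$. Since $h$ is non-decreasing, $|E\cap[z,t]|\le h(t-z)/2$ for all $z\in[0,t]$. With $u=t-z$, it follows that
\[
R\big(\tau(t)-\tau(z)-\xi_oh(u)\big)^+\ge R(u-h(u))^+=c(u-w)^+.
\]
Thus, $D_o(t)\ge F_o(\tau(t))\ge(A*S_{c,w})(t)$. By Markov's inequality,
\[
p(t,w)\le2\EE[Z]\le2\sum_v\int_0^\infty\frac{\eps_v(2x_vh(u)/w)}{h(u)}\,du=2\sum_v\left(\eps_v(2x_v)+\frac1\delta J_v(2x_v)\right).
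\]
Finally, $\eps_v(2x_v)\log2+J_v(2x_v)\le J_v(x_v)$ and $2/\log2<3$. This proves \eqref{eq:fixedupper}. The choice $x_v=w/(4N)$ gives the upper bound in \eqref{eq:fixedtwo}.

For the lower bound, let $n=N-1$, $t>w'>w$, and $A(s)=cs^+$. For $u\ge w'$, we put
\[
\ell(u)=\frac{w'+\delta(u-w')}{n},\qquad\varphi(u)=(1-\delta)\frac{\eps(\ell(u))}{\ell(u)}.
\]
The function $\varphi$ is non-increasing. The substitution $y=\ell(u)$ shows that
\begin{align}\label{eq:mass}
\Phi_t:=\int_{w'}^t\varphi(u)\,du\longrightarrow\frac{(1-\delta)n}{\delta}J\left(\frac{w'}{n}\right),
\end{align}
as $t\to\infty$. Let $U$ have density $\varphi/\max\{1,\Phi_t\}$ on $[w',t]$, and let $U=\infty$ with the remaining probability. If $U<\infty$, then node $i\le n$ gets the single hold $(b_i(U),\ell(U),1)$, where $b_i(u)=t-u+i\ell(u)$. There are no other holds, and the departures are given by \eqref{eq:holdnode}.

We verify Assumption \ref{ass:service}. Fix $i\le n$, a time $s$, and $x>0$. If $X_i(s)>x$, then $U$ lies in the closed set
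\[
I=\{u\in[w',t]:\ \ell(u)\ge x,\ \ b_i(u)-\ell(u)\le s\le b_i(u)\}.
\]
Suppose that $I$ is not empty, and let $u_0=\min I$. The slope of $b_i$ is at most $-(1-\delta)$. Thus, every $u\in I$ satisfies
\[
(1-\delta)(u-u_0)\le b_i(u_0)-b_i(u)\le b_i(u_0)-s\le\ell(u_0).
\]
Therefore, $\PP(X_i(s)>x)\le\varphi(u_0)\ell(u_0)/(1-\delta)=\eps(\ell(u_0))\le\eps(x)$, as required.

On the event $U<\infty$, Lemma \ref{lem:holds} gives $A_N(b_n(U))\le A(t-U)$, and then
\[
D_N(t)\le c(t-U)+R(U-n\ell(U))^+=c(t-w')<c(t-w).
\]
Hence, $p(t,w)\ge\min\{1,\Phi_t\}$. We let $t\to\infty$, use \eqref{eq:mass}, and then let $w'\downarrow w$.
\end{proof}

\section{The delay under heavy-tailed self-similar traffic}\label{sec:htss}

The upper bound in Theorem \ref{thm:htss} follows from \eqref{eq:power} and the usual leftover service curve, cf.\ \cite{LBT,LBC}. For the lower bound, we create the successive stops with bursts of cross traffic.

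\begin{proof}[Proof of Theorem \ref{thm:htss}]
Choose $r'\in(r_1,C-r_0)$, put $R=C-r'$, and choose $c\in(r_0,R)$. Let
\[
Q_i(t)=\sup_{0\le s\le t}\{Y_i(t)-Y_i(s)-r'(t-s)\}.
\]
Let $s$ be the last time in $[0,t]$ at which link $i$ is empty. During $[s,t]$, the link transmits $C(t-s)$ units, of which at most $Y_i(t)-Y_i(s)$ are cross traffic. Thus,
\[
D_i(t)\ge A_i(s)+\big(C(t-s)-Y_i(t)+Y_i(s)\big)^+\ge A_i(s)+\big(R(t-s)-Q_i(t)\big)^+ .
\]
By Lemma \ref{lem:backlog}, Assumption \ref{ass:service} holds with $\eps_i(x)=K'(Rx)^{-\beta}$. The same lemma, applied to $A$, gives $\PP(Q(s)>\sigma)\le K_0\sigma^{-\beta}$ for some constant $K_0$. The upper bound now follows from \eqref{eq:power}.

For the lower bound, let $A(t)=r_0t^+$, and give priority to the cross traffic. We put
\[
\ell=\frac{2w}{N},\qquad\ell'=\frac{C\ell}{r_1},\qquad P=\ell'\max\left\{1,\frac{C^\alpha\ell^\beta}{K}\right\}.
\]
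Let $U$ be uniformly distributed on $[0,P]$. From time $0$ on, $Y_i$ sends at rate $C$ during the bursts $[a+(i-1)\ell,a+i\ell]$, with $a\in U+P\mathbb Z$, and it is silent otherwise.

We verify \eqref{eq:htss}. Because $P\ge\ell'$, a queue of rate $r_1$ with input $Y_i$ never contains more than $C\ell$, and it is empty unless a burst has started in the last $\ell'$ time units. The excess $Y_i(t)-Y_i(s)-r_1(t-s)$ is bounded by the content of this queue at time $t$. Hence, the excess is at most
\[
C\min\{\ell,t-s\}\le C\ell^{1-H}(t-s)^H,
\]
and it is positive with probability at most $\ell'/P\le K(C\ell^{1-H})^{-\alpha}$. The first bound gives \eqref{eq:htss} for $\sigma\ge C\ell^{1-H}$, and the second for all smaller $\sigma$.

During a burst, the through flow is not served. For $a\ge0$ in $U+P\mathbb Z$, we thus have that $D_i(a+i\ell)\le A_i(a+(i-1)\ell)$ for every $i$, and so $D_N(a+2w)\le r_0a$. Let $t\ge2w$. If $U+P\mathbb Z$ has a point $a$ in $[t-2w,t-w)$, then $D_N(t)\le r_0a$, and $W(t)\ge t-a>w$. This happens with probability $\min\{1,w/P\}$. Since
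\[
\frac wP=\frac{r_1N}{2C}\min\left\{1,\ KC^{-\alpha}\left(\frac{N}{2w}\right)^\beta\right\},
\]
the lower bound follows.
\end{proof}

\section{The throughput of networks with feedback}\label{sec:feedback}

In a closed network, the guarantee of a node is needed again in every round of every cycle. The stopped clock handles this, because a bad time is only counted once. On this clock, we can use the standard potential argument for the cycle time of a deterministic event graph, cf.\ \cite{BCOQ}.

\begin{proof}[Proof of Theorem \ref{thm:feedback}]
Fix $x\in(0,\infty)^V$. In this proof, we put $c=\min\{R,\min_\gamma m(\gamma)/x(\gamma)\}$. We give the arc $u\to v$ the weight $x_v-m_{uv}/c$, so that no cycle has positive weight. Let $q_v$ be $\max_ux_u$ plus the largest weight of a walk that ends in $v$, where the empty walk is allowed. Then $q_v$ is finite, and
\[
q_v\ge x_v,\qquad q_v\ge q_u+x_v-m_{uv}/c\ \text{ for }u\to v.
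\]
Let $E$ be the set of $t\ge0$ for which $D_v(t)<(A_v*S_{c,x_v})(t)$ for some $v$, and let $\tau$ be the clock stopped on $E$. We claim that, for all $v$ and $t\ge0$,
\begin{align}\label{eq:closedclaim}
D_v(t)\ge c(\tau(t)-q_v)^+ .
\end{align}

Let $x_*=\min_vx_v$, and suppose that \eqref{eq:closedclaim} holds on $[0,kx_*]$, which is trivial for $k=0$. Let $t\in[0,(k+1)x_*]\setminus E$. If $t\le x_v$, then the right-hand side of \eqref{eq:closedclaim} is zero. Otherwise,
\[
D_v(t)\ge\inf_{0\le y\le t-x_v}\{A_v(y)+c(t-x_v-y)\}.
\]
The term with $y=0$ equals $c(t-x_v)\ge c(\tau(t)-q_v)$. In every other term $0<y\le kx_*$, so the term is at least
\[
\min_{u\to v}\{c(\tau(y)-q_u)+m_{uv}\}+c(\tau(t)-\tau(y)-x_v)\ge c(\tau(t)-q_v).
\]
Since $D_v\ge0$, this gives \eqref{eq:closedclaim} at time $t$. Lemma \ref{lem:clock} extends it to all of $[0,(k+1)x_*]$, and the claim follows. Because $\EE[\tau(t)]\ge t(1-\sum_v\eps_v(x_v))$, we obtain \eqref{eq:throughput}.

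Now, let the functions $\eps_v$ be convex. Note that $\Gamma^*>0$, since $\eps_v(x)\to0$ as $x\to\infty$. If $a\ge1/R$ and $x(\gamma)\le a\,m(\gamma)$ for all simple cycles $\gamma$, then the definition of $\Gamma^*$ gives $\Gamma^*a+\sum_v\eps_v(x_v)\ge1$. By Lemma \ref{lem:dual}, there are multipliers $\lambda_0,\lambda_\gamma\ge0$ such that
\[
\Gamma^*a+\sum_v\eps_v(x_v)+\lambda_0\left(\frac1R-a\right)+\sum_\gamma\lambda_\gamma\big(x(\gamma)-a\,m(\gamma)\big)\ge1
\]
for all $a\in\mathbb R$ and $x\in(0,\infty)^V$. The coefficient of $a$ must vanish. We put $f_v=\sum_{\gamma\ni v}\lambda_\gamma$ and write $\inf_{y>0}\{\eps_v(y)+f_vy\}=f_v\ell_v$, with $\ell_v=0$ if $f_v=0$. Then
\begin{align}\label{eq:closeddual}
\Gamma^*=\lambda_0+\sum_\gamma\lambda_\gamma m(\gamma),\qquad\frac{\lambda_0}{R}+\sum_\gamma\lambda_\gamma\ell(\gamma)\ge1,\qquad f_v(\ell_v-y)^+\le\eps_v(y).
\end{align}

For an integer $n\ge1$, we construct a periodic pattern of holds. A period contains one phase for each simple cycle $\gamma$. In this phase, we go $\lfloor n\lambda_\gamma\rfloor$ times around $\gamma$. Each visit to a node $v$ occupies a time interval $[b-\ell_v,b]$, immediately after the previous visit, and gives $v$ the hold $(b,\ell_v,1)$. The period ends with a phase without holds, of duration $n\lambda_0/R+\sum_\gamma\ell(\gamma)$. We shift the whole pattern by a uniformly distributed fraction of the period.

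By \eqref{eq:closeddual}, the period is at least $n$. Node $v$ has at most $nf_v$ holds per period, so its holds have intensity at most $f_v$. By Lemma \ref{lem:holds} and \eqref{eq:closeddual}, any solution of \eqref{eq:holdnode}, with $A_v$ as in Assumption \ref{ass:closed}, satisfies Assumption \ref{ass:service}. To see that a solution exists, observe that the right-hand side of \eqref{eq:holdnode} is monotone in $(D_u,u\in V)$, is at most $R_vt^+$, and commutes with decreasing limits. Iteration from $D_v(t)=R_vt^+$ therefore decreases to a measurable solution.

Finally, we bound the growth of $\bar D=\max_vD_v$. Recall that $\bar D\le D_v+M$ and $A_v\le\bar D+M$ for every $v$. If $u$ precedes $v$ on $\gamma$, then a visit to $v$ during $[b-\ell_v,b]$ gives
\[
D_v(b)\le A_v(b-\ell_v)\le D_u(b-\ell_v)+m_{uv}.
\]
Hence, $\bar D$ grows by at most $n\lambda_\gamma m(\gamma)+M$ in the phase of $\gamma$. For the last phase, we apply the first property of Lemma \ref{lem:holds} to a node of rate $R$. This shows that $\bar D$ grows there by at most $n\lambda_0+R\sum_\gamma\ell(\gamma)+2M$. By \eqref{eq:closeddual}, the total growth per period is at most $n\Gamma^*+M'$, where $M'$ does not depend on $n$. Thus, $\Gamma\le\Gamma^*+M'/n$, and we let $n\to\infty$.
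\end{proof}

\end{document}
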